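\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{remarks}[equation]{Remarks}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\AW}{AW}
\DeclareMathOperator{\EZ}{EZ}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ot}{\otimes}
\newcommand{\opcup}{\mathbin{\smile^{\mathrm{op}}}}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\pr}[2]{\langle #1,\,#2\rangle}

\begin{document}

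\title[K\"unneth theorems with Gerstenhaber brackets]
{K\"unneth theorems with Gerstenhaber brackets for twisted tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Hochschild cochains of a twisted tensor product of algebras,
with their cup product and Gerstenhaber bracket, in terms of cochains on the two
factors. The twisting map may be any bijective one, provided that one factor is
finite dimensional. When it comes from an action and a coaction of a Hopf algebra
$H$, the coefficients are Yetter--Drinfeld modules and the bracket is given by
Manin's formula, corrected by the square of the braiding. For finite dimensional
$H$, we prove that a K\"unneth isomorphism of Gerstenhaber algebras holds for all
finite dimensional factors if and only if $H$ is semisimple and cosemisimple.
These results extend theorems of Grimley, Nguyen, and Witherspoon and of Briggs
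and Witherspoon on twisting by a bicharacter.
\end{abstract}

\maketitle

\section{Introduction}

The cup product and the bracket of Gerstenhaber \cite{G} make the Hochschild
cohomology $\HH^*(\Lambda)$ of an algebra $\Lambda$ into a Gerstenhaber algebra.
Suppose that $\Lambda$ is the tensor product, as a vector space, of two subalgebras
$R$ and $S$. Then $\Lambda$ is a twisted tensor product $R\ot_\tau S$ in the sense of
\cite{CSV}, and one would like to recover this structure from the two factors.

For the ordinary tensor product with a finite dimensional factor, Le and Zhou
\cite{LZ} proved that $\HH^*(R\ot S)$ is the tensor product of the Gerstenhaber
algebras $\HH^*(R)$ and $\HH^*(S)$, with the bracket given by Manin's formula
\cite{Man}. Grimley, Nguyen, and Witherspoon \cite[Theorem~6.3]{GNW} allowed a
twist by a bicharacter of abelian grading groups, and proved the corresponding
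statement for the subalgebra found by Bergh and Oppermann \cite{BO}. Briggs and
Witherspoon \cite{BW} then described the whole Gerstenhaber algebra for a
bicharacter twist, and Antrobus \cite{An} treated its Batalin--Vilkovisky structure
for Frobenius factors. For general twisting maps, Karada\u{g}, McPhate, Ocal, Oke, and
Witherspoon \cite{KMOOW} gave a method for computing brackets on a twisted tensor
product resolution, but not a decomposition into cochains on the factors. A
general decomposition has to be sought at the chain level, since a twisted tensor
product of two separable algebras can have infinite Hochschild dimension \cite{LN}.

In this paper we give such a decomposition, and we determine for which finite
dimensional Hopf algebras it passes to cohomology. Our main results are as follows.
\begin{enumerate}
\item In Section~\ref{sec:general}, $\tau$ is an arbitrary bijective twisting map.
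We define complexes $C^*(R;V)$ and $C^*(V;S)$ of Hochschild cochains on the
factors, for vector spaces $V$ that can be moved past both $R$ and $S$. If $R$ is
finite dimensional, we prove in Theorem~\ref{thm:general} that
$$
 \HH^*(R\ot_\tau S)\cong \mathrm H^*\Big(\int^V C^*(R;V)\ot C^*(V;S)\Big)
$$
as Gerstenhaber algebras, with explicit operations on the right. This comes from
an isomorphism of operads with multiplication, which also determines all brace
operations. The two factors may be interchanged, so the finiteness hypothesis is
that of \cite{GNW}.

\item In Sections~\ref{sec:hopf} and~\ref{sec:brackets}, $\Lambda=R\# S$ is twisted by
a coaction on $R$ and an action on $S$ of any Hopf algebra $H$ with bijective antipode.
This includes bicharacter twists, smash products, and Ore extensions. Here it
suffices to let $V$ be a Yetter--Drinfeld module, both factors may be infinite
dimensional, and there is a K\"unneth spectral sequence (Theorem~\ref{thm:hopf}).
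We prove a braided form of Manin's formula that needs neither finiteness nor
semisimplicity (Theorem~\ref{thm:manin}).

\item In Section~\ref{sec:iso}, $H$ is finite dimensional. We prove in
Theorem~\ref{thm:main} that the natural map
$$
 \bigoplus_{V\text{ simple}}\HH^*_H(R;V)\ot_{\End V}\HH^*_H(V;S)
 \longrightarrow \HH^*(R\# S)
$$
is an isomorphism of Gerstenhaber algebras for all finite dimensional $R$ and $S$
if and only if $H$ is semisimple and cosemisimple. The summand $V=k$ is the analogue
of the subalgebra in \cite{GNW}. For all other $H$, even this summand can fail to embed.
\end{enumerate}

Several of our tools are due to others. The double complex of
Section~\ref{sec:prelim} goes back to Guccione and Guccione \cite{GG}, and its
Alexander--Whitney and Eilenberg--Zilber maps are studied by Shepler and Witherspoon
\cite{SW}. Lemma~\ref{lem:products} extends formulas of \cite{LZ,GNW,BW}. The crossings
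of Section~\ref{sec:general}, and their description as modules, are Tambara's \cite{T}.
The compatibility that we impose on them is familiar from iterated twisted tensor
products \cite{JLPV}. For finite dimensional $H$, Negron \cite{N} showed that
$\HH^*(S,H\# S)$ is a braided commutative algebra in Yetter--Drinfeld modules; for degree
zero see Davydov \cite{Da}. Braided brackets appear in \cite{NW} for finite group
actions and in \cite{BW} for bicharacters. Gerstenhaber structures arising from Drinfeld
centers are studied in \cite{FK,ScW}.

We work over a field $k$, and unadorned $\ot$ and $\Hom$ are over $k$.

\section{Preliminaries}\label{sec:prelim}

We write $R^p$ for $R^{\ot p}$. In long composites we omit the sign $\ot$ between
spaces and label each arrow by the map that acts, the identity on the other
factors being understood. For any algebra, $\mu_n$ denotes the product of $n$
elements. Thus $\mu_0$ is the unit, $\mu_1$ is the identity, and $\mu=\mu_2$ is the
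multiplication.

Let $C^p(\Lambda)=\Hom(\Lambda^p,\Lambda)$, and let $f\circ_i f'$ denote substitution
of $f'$ in the $i$th input of $f$. For $f,f'$ of degrees $p,p'$, the cofaces and
codegeneracies are
\begin{equation}\label{cofaces}
\begin{gathered}
 d^0f=\mu\circ_2f,\qquad d^if=f\circ_i\mu\quad(1\le i\le p),\qquad d^{p+1}f=\mu\circ_1f,\\
 \sigma^if=f\circ_{i+1}\mu_0\quad(0\le i<p),
\end{gathered}
\end{equation}
the differential is $\delta=\sum_i(-1)^id^i$, and we set
\begin{equation}\label{operations}
\begin{gathered}
 f\smile f'=(\mu\circ_1f)\circ_{p+1}f',\qquad f\opcup f'=(\mu\circ_2f)\circ_1f',\\
 f\circ f'=\sum_{i=1}^p(-1)^{(i-1)(p'-1)}f\circ_if'.
\end{gathered}
\end{equation}
The Gerstenhaber bracket is $[f,f']=f\circ f'-(-1)^{(p-1)(p'-1)}f'\circ f$.
Gerstenhaber's homotopy formula \cite{G} reads
\begin{equation}\label{homotopy}
\begin{aligned}
 \delta(f\circ f')={}&f\circ\delta f'+(-1)^{p'-1}\delta f\circ f'\\
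 &+(-1)^{p'}\big(f\opcup f'-(-1)^{pp'}f\smile f'\big).
\end{aligned}
\end{equation}
We will need these formulas in a setting where $f\opcup f'$ is not $f'\smile f$.
The cosimplicial identities, the Leibniz rule for $\smile$, and the termwise
cancellation that proves (\ref{homotopy}) use only the following rules:
\begin{itemize}
\item[(O1)] $(f\circ_if')\circ_{i+j-1}f''=f\circ_i(f'\circ_jf'')$ for $1\le j\le p'$.
\item[(O2)] $(f\circ_if')\circ_{j+p'-1}f''=(f\circ_jf'')\circ_if'$ for $i<j$,
whenever $f'$ or $f''$ is one of the maps $\mu_n$.
\item[(O3)] $\mu_1$ is a unit for the compositions, and $\mu_l\circ_i\mu_n=\mu_{l+n-1}$.
\end{itemize}
A cochain is \emph{normalized} if all codegeneracies kill it. The normalized cochains
form a natural direct summand of the complex, with the same cohomology, and they are
closed under the operations (\ref{operations}).

A \emph{twisting map} for algebras $R$ and $S$ is a linear bijection
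$\tau:S\ot R\to R\ot S$ that commutes with the unit and multiplication of each factor.
That is, $\tau(s\ot1)=1\ot s$ and
$\tau(1\ot\mu)=(\mu\ot1)(1\ot\tau)(\tau\ot1)$, and likewise for the unit and
multiplication of $S$. The algebra $\Lambda=R\ot_\tau S$ is $R\ot S$ with multiplication
$(\mu\ot\mu)(1\ot\tau\ot1)$. It is isomorphic to $S\ot_{\tau^{-1}}R$.

A \emph{word} of type $(p,q)$ is a tensor product of $p$ copies of $R$ and $q$ copies of
$S$ in some order. Applying $\tau$ to adjacent factors $S\ot R$ for as long as possible
gives an isomorphism from the word to $R^p\ot S^q$, which we call \emph{sorting}.
The order of the steps is immaterial, since two steps available at the same time
involve disjoint factors. Sorting commutes with inserting $1$ and with multiplying
adjacent factors of the same kind. Put
$$
 K^{p,q}=\Hom(R^p\ot S^q,\Lambda),
$$
and use sorting to regard $F\in K^{p,q}$ as a map on every word of type $(p,q)$.

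If $w$ lies in a word of type $(p,q)$ and $r\in R$, let
$$
 (d_R^0F)(r\ot w)=rF(w),\qquad (d_R^{p+1}F)(w\ot r)=F(w)r .
$$
The other cofaces $d_R^i$ multiply consecutive inputs from $R$, and the codegeneracies
insert $1\in R$. Define $d^j_S$ and the codegeneracies for $S$ in the same way. Then $K$
is a bicosimplicial vector space. Each identity can be read off on a suitable word, except
that $d_R^0d_S^0=d_S^0d_R^0$ and its analogue for the last cofaces also use the relation
$sr=\tau(s\ot r)$ in $\Lambda$. Evaluating on the words $(R\ot S)^n=\Lambda^n$
identifies the diagonal of $K$ with the cosimplicial space $C^*(\Lambda)$.

Give $\Tot K$ the differential $d=\delta_R+(-1)^p\delta_S$. By the Eilenberg--Zilber
theorem \cite[\S8.5]{We}, the following natural chain maps
$\AW:\Tot K\to C^*(\Lambda)$ and $\EZ:C^*(\Lambda)\to\Tot K$ are inverse up to homotopy:
\begin{equation}\label{AWEZ}
 \AW(F)=d_R^{p+q}\cdots d_R^{p+1}(d_S^0)^pF,\qquad
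 \EZ(\Phi)=\sum_w(-1)^{\inv(w)}\Phi_w .
\end{equation}
Here $F\in K^{p,q}$ and $\Phi\in C^n(\Lambda)$. The sum is over all words $w$ of length $n$,
the map $\Phi_w$ is the restriction of $\Phi$ to $w\subseteq\Lambda^n$, and $\inv(w)$ counts the
pairs of factors of $w$ in which an $S$ precedes an $R$. We use these maps to identify
$\HH^*(\Lambda)$ with $\mathrm H^*(\Tot K)$.

Finally, let $F\in K^{p,q}$, $F'\in K^{p',q'}$, $1\le i\le p$, and $1\le j\le q$. Define
$F\circ_{i,j}F'\in K^{p+p'-1,q+q'-1}$ to be the composite
$$
 R^{i-1}S^{j-1}(R^{p'}S^{q'})R^{p-i}S^{q-j}\xrightarrow{F'}
 R^{i-1}S^{j-1}(RS)R^{p-i}S^{q-j}\xrightarrow{F}\Lambda .
$$
On the diagonal, $\circ_{i,i}$ is the composition $\circ_i$ of $C^*(\Lambda)$.

\section{Products and brackets for an arbitrary twisting map}\label{sec:general}

An \emph{$R$-crossing} on a vector space $M$ is a linear map $\alpha:M\ot R\to R\ot M$ with
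$$
 \alpha(x\ot1)=1\ot x,\qquad \alpha(1\ot\mu)=(\mu\ot1)(1\ot\alpha)(\alpha\ot1).
$$
This is the same as a right action making the free left module $R\ot M$ a bimodule.
Spaces with an $R$-crossing, and the linear maps commuting with the crossings, form a
monoidal category $\T_R$. The crossing on $M\ot N$ is $(\alpha_M\ot1)(1\ot\alpha_N)$. We define
$\T_S$ in the same way, and denote $S$-crossings by $\beta$. Then $S$ is an algebra in $\T_R$
with crossing $\tau$, and $R$ is an algebra in $\T_S$ with crossing $\tau^{-1}$.
We use the letters $\alpha,\beta,\tau$ also for the iterates of these maps.

A \emph{coefficient space} is a vector space $V$ with an $R$-crossing $\alpha$ and an
$S$-crossing $\beta$ such that
\begin{equation}\label{YB}
 (\tau\ot1)(1\ot\alpha)(\beta\ot1)=(1\ot\beta)(\alpha\ot1)(1\ot\tau)
 \quad\text{on }V\ot S\ot R .
\end{equation}
Equation (\ref{YB}) says that $\beta$ is a morphism in $\T_R$. Equivalently, it says that
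$\alpha$ is a morphism in $\T_S$. Coefficient spaces form a monoidal category with unit $k$, whose
morphisms are the maps commuting with both crossings. Set
$$
 C^p(R;V)=\Hom_{\T_S}(R^p,R\ot V),\qquad C^q(V;S)=\Hom_{\T_R}(V\ot S^q,S).
$$
For a morphism $u$ of coefficient spaces, we abbreviate $(1\ot u)f$ to $uf$ and $g(u\ot1)$ to $gu$.

From now on, $f,f',g,g'$ denote elements of $C^p(R;V)$, $C^{p'}(R;V')$, $C^q(V;S)$,
$C^{q'}(V';S)$, respectively, and $n=p+q$, $n'=p'+q'$. Define
\begin{align*}
 f\circ_if'&:\ R^{i-1}R^{p'}R^{p-i}\xrightarrow{f'}R^iV'R^{p-i}
   \xrightarrow{\alpha}R^pV'\xrightarrow{f}RVV',\\
 g\circ_jg'&:\ VV'S^{j-1}S^{q'}S^{q-j}\xrightarrow{\beta}VS^{j-1}V'S^{q'}S^{q-j}
   \xrightarrow{g'}VS^q\xrightarrow{g}S .
\end{align*}

\begin{lemma}\label{lem:operad}
These composites are cochains with coefficient space $V\ot V'$. They are natural in $V$ and $V'$,
and they satisfy {\rm(O1)--(O3)}, where $\mu_n$ has coefficient space $k$.
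\end{lemma}

\begin{proof}
By (\ref{YB}), each arrow in $f\circ_if'$ is a morphism in $\T_S$, and each arrow in
$g\circ_jg'$ is a morphism in $\T_R$. Naturality and (O3) are clear. The two sides of (O1)
consist of the same maps, by the definition of the crossing on a tensor product.
The two sides of (O2) differ at most in whether a coefficient space is moved past the
inputs or past the output of $\mu_n$. They agree because crossings commute with
units and multiplication.
\end{proof}

Thus (\ref{cofaces}) makes $C^*(R;V)$ and $C^*(V;S)$ into cosimplicial spaces, the operations
(\ref{operations}) are defined on them, and (\ref{homotopy}) holds. The first is a subcomplex of the Hochschild
complex of $R$ with coefficients in $R\ot V$. The second is a subcomplex of the Hochschild complex of $S$ with
coefficients in $\Hom(V,S)$. We pair them by
$$
 \pr fg:\ R^pS^q\xrightarrow{f}RVS^q\xrightarrow{g}RS,\qquad \pr fg\in K^{p,q}.
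$$
Clearly $\pr{uf}{g}=\pr{f}{gu}$ whenever this makes sense.

\begin{lemma}\label{lem:pairing}
We have $\pr fg\circ_{i,j}\pr{f'}{g'}=\pr{f\circ_if'}{g\circ_jg'}$. The pairing is a
map of bicosimplicial spaces.
\end{lemma}

\begin{proof}
Put $M=S^{j-1}$ and $W=R^{p-i}$. Since $f'$ is a morphism in $\T_S$ and $g'$ is a morphism in $\T_R$,
\begin{align*}
 \big(MR^{p'}\xrightarrow{f'}MRV'\xrightarrow{\tau}RMV'\big)
 &=\big(MR^{p'}\xrightarrow{\tau}R^{p'}M\xrightarrow{f'}RV'M\xrightarrow{\beta}RMV'\big),\\
 \big(V'S^{q'}W\xrightarrow{g'}SW\xrightarrow{\tau}WS\big)
 &=\big(V'S^{q'}W\xrightarrow{\tau}V'WS^{q'}\xrightarrow{\alpha}WV'S^{q'}\xrightarrow{g'}WS\big).
\end{align*}
So applying $\pr{f'}{g'}$ in the middle of $MR^{p'}S^{q'}W$, and then sorting, gives
$$
 MR^{p'}S^{q'}W\xrightarrow{\tau\ot\tau}R^{p'}MWS^{q'}\xrightarrow{f'}RV'MWS^{q'}
 \xrightarrow{\tau\alpha\beta}RWMV'S^{q'}\xrightarrow{g'}RWMS .
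$$
Iterating (\ref{YB}) gives $\tau\alpha\beta=\beta\alpha\tau$ on $V'MW$. This last $\tau$
commutes with $f'$ and completes the sorting of the input. Hence the left side of the
stated identity sorts its input and then applies $f',\alpha,\beta,g',f,g$, in this order.
The factors on which $f$ acts are disjoint from those on which $\beta$ and $g'$ act. We may therefore use the order
$f',\alpha,f,\beta,g',g$, and this is the right side.

The pairing visibly commutes with the inner cofaces and the codegeneracies. The outer cofaces of $F\in K^{p,q}$ are
$\pr\mu{\mu_1}\circ_{i,1}F$ and $\pr{\mu_1}\mu\circ_{1,j}F$ for $i,j\in\{1,2\}$, so the identity just proved applies to them.
\end{proof}

\begin{lemma}\label{lem:products}
Let $f,f',g,g'$ be normalized, and let $X=\pr fg$ and $X'=\pr{f'}{g'}$. Then
\begin{align}
 \EZ(\AW X\smile\AW X')={}&(-1)^{qp'}\pr{f\smile f'}{g\smile g'},\label{cup}\\
 \EZ(\AW X\circ\AW X')={}&(-1)^{(p-1)q'}\pr{f\circ f'}{g\opcup g'}\label{circle}\\
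   &+(-1)^{p(n'-1)}\pr{f\smile f'}{g\circ g'}.\notag
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pairing}, $\AW X=\pr{\bar f}{\bar g}$, where $\bar f=\mu_{q+1}\circ_1f$ and
$\bar g=\mu_{p+1}\circ_{p+1}g$, and similarly for $X'$. The same lemma gives
$$
 \Phi:=\AW X\circ_i\AW X'=\pr{\bar f\circ_i\bar f'}{\bar g\circ_i\bar g'}.
$$
We obtain $\Phi_w$ by inserting $1$ in the first cochain wherever $w$ has an $S$, and in the
second wherever $w$ has an $R$. Each of the $n+n'-1$ positions leads directly to an input of
exactly one of $f,f',g,g'$. By (O1), (O2), and normalization, inserting $1$ in such an input gives zero.
Hence only one word contributes, namely $R^pS^q$ with its $i$th factor replaced by $R^{p'}S^{q'}$.

If $i\le p$, then for this word
$$
 \Phi_w=\pr{f\circ_if'}{(\mu\circ_2g)\circ_1g'}=\pr{f\circ_if'}{g\opcup g'},\qquad \inv(w)=q'(p-i).
$$
Its sign on the left side of (\ref{circle}) has exponent
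$$
 (i-1)(n'-1)+q'(p-i)\equiv(i-1)(p'-1)+(p-1)q'\pmod 2 .
$$
If $i=p+j$ with $j\ge1$, then
$$
 \Phi_w=\pr{(\mu\circ_1f)\circ_{p+1}f'}{g\circ_jg'}=\pr{f\smile f'}{g\circ_jg'},\qquad \inv(w)=(j-1)p',
$$
and the exponent is
$$
 (p+j-1)(n'-1)+(j-1)p'\equiv(j-1)(q'-1)+p(n'-1)\pmod 2 .
$$
Summing over $i$ proves (\ref{circle}).

The multiplication of $\Lambda$ is $\pr\mu\mu$, so
$\AW X\smile\AW X'=\pr{\bar f\smile\bar f'}{\bar g\smile\bar g'}$. Here the only word that
contributes is $R^pS^qR^{p'}S^{q'}$, and it has $qp'$ inversions. This proves (\ref{cup}).
\end{proof}

We next show that, when $R$ is finite dimensional, every element of $K^{p,q}$ is such a pairing.

\begin{lemma}\label{lem:universal}
Assume $\dim R<\infty$. For each $p$ there are a coefficient space $Y$ and a cochain
$e\in C^p(R;Y)$ with the following properties.
\begin{itemize}
\item[(a)] Every $f\in C^p(R;V)$ equals $ue$ for a unique morphism $u:Y\to V$.
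\item[(b)] For each $q$, the map $C^q(Y;S)\to K^{p,q}$, $g\mapsto\pr eg$, is bijective.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a basis $\{r_i\}$ of $R$. An $R$-crossing on $M$ has the form
$\alpha(x\ot r_j)=\sum_ir_i\ot x\,t_{ij}$, and the axioms are polynomial relations among the
operators $t_{ij}$. So $\T_R$ is the category of right modules over a finitely generated algebra $E$ (see \cite{T}).

Let $M,N\in\T_R$, with $\alpha_N$ bijective. Then the right $R$-module $R\ot N$ is free on
$1\ot N$. Hence $R\ot\Hom(N,M)=\Hom(N,R\ot M)$ is the space of right $R$-linear maps
$R\ot N\to R\ot M$. This space is a bimodule under $(r\varphi r')(x)=r\varphi(r'x)$, so $\Hom(N,M)$
acquires an $R$-crossing. For $V\in\T_R$, a linear map $g:V\ot N\to M$ is a morphism exactly when
$$
 (1\ot g)(\alpha_V\ot1)=\alpha_M(g\ot1)(1\ot\alpha_N^{-1})\quad\text{on }V\ot R\ot N .
$$
This is also the condition for its adjoint $V\to\Hom(N,M)$ to be a morphism. Take $N=S^q$ and let $V$ be a free module
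$Y=Y_0\ot E$. We conclude that restriction is a bijection
\begin{equation}\label{free}
 \Hom_{\T_R}(Y\ot S^q,M)\cong\Hom(Y_0\ot S^q,M).
\end{equation}

Let $\mathrm{ev}:R^*\ot R\to k$ and $\mathrm{coev}:k\to R\ot R^*$ be the usual maps. Define $\beta$ on $R^*$ by
$$
 (1\ot\mathrm{ev})(\beta\ot1)=(\mathrm{ev}\ot1)(1\ot\tau)\quad\text{on }R^*\ot S\ot R,
$$
or equivalently by $(1\ot\beta)(\mathrm{coev}\ot1)=(\tau\ot1)(1\ot\mathrm{coev})$.
It is an $S$-crossing because $\tau$ commutes with the unit and multiplication of $S$. The two
equations say that $\mathrm{ev}$ and $\mathrm{coev}$ are morphisms in $\T_S$. So, with
$Y_0=R^*\ot R^p$, we have $C^p(R;V)\cong\Hom_{\T_S}(Y_0,V)$.

Put $Y=Y_0\ot E$. By (\ref{free}), the crossing $Y_0\ot S\to S\ot Y_0$ extends uniquely to a
morphism $\beta:Y\ot S\to S\ot Y$ in $\T_R$. Each crossing axiom for $\beta$ equates two morphisms
in $\T_R$ that agree on $Y_0$ or on $Y_0\ot S^2$, so it holds by (\ref{free}). Thus $Y$ is a coefficient space. For the
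same reason, a morphism $Y\to V$ in $\T_R$ commutes with $\beta$ if and only if its restriction to
$Y_0$ does. This proves (a), with $e=\mathrm{coev}\ot1$. The map in (b) is the composite of the bijections
$C^q(Y;S)\cong\Hom(R^*\ot R^p\ot S^q,S)\cong K^{p,q}$, of which the first is (\ref{free}).
\end{proof}

Let
$$
 \mathcal K^{p,q}=\int^VC^p(R;V)\ot C^q(V;S)
$$
be the coend, that is, the quotient of $\bigoplus_VC^p(R;V)\ot C^q(V;S)$ by the relations
$uf\ot g=f\ot gu$. For the next theorem, $V$ may be restricted to countable dimension,
so there is no set-theoretic difficulty.

\begin{thm}\label{thm:general}
Let $\tau$ be any twisting map, let $R$ be finite dimensional, and let $\Lambda=R\ot_\tau S$. The
pairing induces an isomorphism $\mathcal K\cong K$ of bicosimplicial spaces. Moreover:
\begin{itemize}
\item[(a)] The isomorphisms $\mathcal K^{n,n}\cong C^n(\Lambda)$ form an isomorphism of operads with
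multiplication, where $(f\ot g)\circ_i(f'\ot g')=(f\circ_if')\ot(g\circ_ig')$ and the multiplication is $\mu\ot\mu$.
\item[(b)] $\mathrm H^*(\Tot\mathcal K)\cong\HH^*(\Lambda)$ as Gerstenhaber algebras. On normalized
cochains, the cup and circle products of $\Tot\mathcal K$ are the right sides of
{\rm(\ref{cup})} and {\rm(\ref{circle})}, and the bracket is the graded commutator of the circle product.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:universal}(a), every element of $\mathcal K^{p,q}$ has the form $e\ot g$ with
$g\in C^q(Y;S)$. By Lemma~\ref{lem:universal}(b), the pairing is therefore bijective.
Lemma~\ref{lem:pairing} shows that it is bicosimplicial and proves (a). Since normalization is a
natural projection, the normalized part of $\mathcal K$ is spanned by the $f\ot g$ with $f$ and $g$
normalized. Now (b) follows from Lemma~\ref{lem:products}.
\end{proof}

If it is $S$ that is finite dimensional, the theorem applies to $S\ot_{\tau^{-1}}R$.
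An operad with multiplication determines the brace operations and the differential graded Lie
algebra of Hochschild cochains \cite{GV}, so (a) describes these as well.

\section{Complexes for Hopf twists}\label{sec:hopf}

Let $H$ be a Hopf algebra with bijective antipode $\gamma$ and counit $\varepsilon$. Modules and comodules over $H$
are right ones, and we use Sweedler notation. For a module $M$ and a comodule $W$, let
$$
 c_{M,W}:M\ot W\to W\ot M,\qquad x\ot w\mapsto w_0\ot x\cdot w_1 .
$$
This map has inverse $w\ot x\mapsto x\cdot\gamma^{-1}(w_1)\ot w_0$. It is natural in $M$ and $W$, and
\begin{equation}\label{hexagon}
\begin{aligned}
 c_{M\ot M',W}&=(c_{M,W}\ot1)(1\ot c_{M',W}),\\
 c_{M,W\ot W'}&=(1\ot c_{M,W'})(c_{M,W}\ot1).
\end{aligned}
\end{equation}
Let $R$ be a comodule algebra and $S$ a module algebra. Then $\tau=c_{S,R}$ is a twisting map,
which we call a \emph{Hopf twist}, and we write $\Lambda=R\#S$. Thus
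$$
 (r\ot s)(r'\ot s')=rr'_0\ot(s\cdot r'_1)s' .
$$
For $H=kG$, the algebra $R$ is graded by an arbitrary group $G$, which acts on $S$ by arbitrary
automorphisms. For $R=H$ we obtain smash products. An Ore extension with relations
$sx=x\theta(s)+\partial(s)$, where $\theta$ is an automorphism of $S$, is also an example. Here $R=k[x]$ and
$H=k\langle\theta^{\pm1},\partial\rangle$, with $\theta$ grouplike, coproduct
$\partial\mapsto\partial\ot\theta+1\ot\partial$, and coaction $x\mapsto x\ot\theta+1\ot\partial$.

A \emph{Yetter--Drinfeld module} is a module and comodule $V$ such that
$$
 v_0\cdot h_1\ot v_1h_2=(v\cdot h_2)_0\ot h_1(v\cdot h_2)_1\qquad(v\in V,\ h\in H).
$$
This condition makes $c_{V,W}$ colinear for every comodule $W$, and $c_{M,V}$ linear for every module
$M$. These objects form a monoidal category $\Y$, braided by $c$.

Each module $M$ has the $R$-crossing $c_{M,R}$, and each comodule $W$ has the $S$-crossing
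$c_{S,W}^{-1}$. By (\ref{hexagon}) this gives monoidal functors from modules to $\T_R$ and from comodules to
$\T_S$. If $V\in\Y$, then $c_{S,V}^{-1}$ is $H$-linear, so $V$ is a coefficient space. The subspaces
$$
 C_H^p(R;V)=\Hom^H(R^p,R\ot V),\qquad C_H^q(V;S)=\Hom_H(V\ot S^q,S)
$$
of colinear and of linear cochains contain the maps $\mu_n$ and are closed under the compositions $\circ_i$. Denote the cohomology of
these complexes by $\HH_H^*(R;V)$ and $\HH_H^*(V;S)$. The first depends only on the comodule algebra $R$ and on $V$, and
the second only on the module algebra $S$ and on $V$.

For a module $M$, let $I(M)\in\Y$ be $M\ot H$, with coaction $x\ot h\mapsto x\ot h_1\ot h_2$ and action
$$
 (x\ot h)\cdot a=x\cdot a_2\ot\gamma(a_1)ha_3 .
$$
The map $1\ot\varepsilon:I(M)\to M$ is $H$-linear, and composition with it gives bijections
\begin{equation}\label{adjoint}
\begin{aligned}
 \Hom_\Y(V,I(M))&\cong\Hom_H(V,M),\\
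 \Hom^H(W,W'\ot I(M))&\cong\Hom(W,W'\ot M)
\end{aligned}
\end{equation}
for $V\in\Y$ and comodules $W,W'$. The inverse of the first sends $\varphi$ to
$v\mapsto\varphi(v_0)\ot v_1$. The second holds because $w\ot x\ot h\mapsto w_0\ot x\ot w_1h$
identifies $W'\ot I(M)$ with the cofree comodule on $W'\ot M$.

Make $\Hom(S^q,S)$ a module by $(\varphi\cdot h)(s)=\varphi(s\cdot\gamma^{-1}(h_2))\cdot h_1$. Then
$C^q_H(V;S)=\Hom_H(V,\Hom(S^q,S))$. Setting $Z^q=I(\Hom(S^q,S))$, we obtain
\begin{equation}\label{represent}
 C_H^q(V;S)\cong\Hom_\Y(V,Z^q).
\end{equation}
By Yoneda's lemma, $Z^*$ is a cosimplicial object of $\Y$. Let $\mathcal H^q\in\Y$ be its cohomology in degree $q$,
let $e^q\in C_H^q(Z^q;S)$ correspond to the identity of $Z^q$, and put
$$
 K_H^{p,q}=C_H^p(R;Z^q).
$$
By (\ref{represent}), this is the coend of $C_H^p(R;V)\ot C_H^q(V;S)$ over $\Y$.

We say that an algebra is \emph{of type $\FP$} if it has a resolution by finitely generated free
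bimodules. Finite dimensional algebras are of this type, as are algebras with noetherian enveloping algebra.
Let $\A$ be the category of $R$-bimodules in the category of $H$-comodules.

\begin{thm}\label{thm:hopf}
The map $f\mapsto\pr f{e^q}$ embeds $K_H$ in $K$ as a bicosimplicial subspace whose diagonal is a suboperad
of $C^*(\Lambda)$. Assume that $R$ is finite dimensional or that $S$ is of type $\FP$.
\begin{itemize}
\item[(a)] The embedding induces an isomorphism of Gerstenhaber algebras
$\mathrm H^*(\Tot K_H)\cong\HH^*(R\#S)$, with operations given by {\rm(\ref{cup})} and {\rm(\ref{circle})}.
\item[(b)] There is a spectral sequence
$$
 E_2^{p,q}=\Ext^p_\A(R,R\ot\mathcal H^q)\Longrightarrow\HH^{p+q}(R\#S).
$$
\end{itemize}
If $H$ is finite dimensional or $S$ is of type $\FP$, then $\mathcal H^q\cong\HH^q(S,H\#S)$.
\end{thm}

\begin{proof}
By (\ref{adjoint}), the map is the inclusion of $\Hom(R^p,R\ot\Hom(S^q,S))$ in $K^{p,q}$. Its image
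consists of those $F$ such that, for each $w\in R^p$, the space $F(w\ot S^q)$ lies in $R_0\ot S$ for some
finite dimensional $R_0\subseteq R$. By (\ref{represent}), the image is also the span of the pairings of
colinear and linear cochains. So Lemma~\ref{lem:pairing} gives the first assertion, and the image is closed under
the operations of Lemma~\ref{lem:products}.

(a) We show that each column $K_H^{p,*}\to K^{p,*}$ is a quasi-isomorphism. As the double complexes lie in the first
quadrant, this suffices. If $R$ is finite dimensional, then $K_H=K$.

Let $S$ be of type $\FP$, and put $W=R^p$. For an $S$-bimodule $B$, make $W\ot B$ a bimodule by
$s(w\ot b)s'=w_0\ot(s\cdot w_1)bs'$. Let $T(B)$ be the space of $S$-bimodule maps $\varphi:W\ot B\to\Lambda$.
Let $T_0(B)$ consist of those $\varphi$ such that, for each finite dimensional subcomodule $W_0\subseteq W$,
there is a finite dimensional subcomodule $R_0\subseteq R$ with $\varphi(W_0\ot B)\subseteq R_0\ot S$.
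Both $T$ and $T_0$ are additive contravariant functors.

Each $R_0\ot S$ is a subbimodule of $\Lambda$. If $B=S\ot U\ot S$, then $W_0\ot B$ is the free bimodule on
$W_0\ot1\ot U\ot1$, because $c_{S,W_0}$ is bijective. Also, every element of a comodule lies in a finite dimensional subcomodule.
It follows that $T_0(B)=T(B)$ when $B$ is finitely generated and free. It follows as well that the inclusion $T_0\subseteq T$,
evaluated on the bar resolution of $S$, is $K_H^{p,*}\subseteq K^{p,*}$. The bar resolution is homotopy
equivalent to a resolution by finitely generated free bimodules, so this inclusion is a homotopy equivalence.

(b) The functor $W\mapsto R\ot W\ot R$ from comodules to $\A$ is exact, and it is left adjoint to the exact forgetful
functor. The comodule $R\ot Z^q$ is cofree, hence injective. So $\Ext^i_\A(R^{p+2},R\ot Z^q)$ is zero for $i>0$, and it is
$K_H^{p,q}$ for $i=0$. Using the bar resolution of $R$, we see that $\Tot K_H$ computes the hyperext groups
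of $R$ with values in the complex $R\ot Z^*$. The spectral sequence in (b) is the corresponding hyperext spectral sequence.

For the last assertion, apply the proof of (a) to $R=H$ and the column $p=0$. In this case $K^{0,*}$ is the
Hochschild complex of $S$ with coefficients in $H\#S$. The complex $K_H^{0,*}=(H\ot Z^*)^{\mathrm{co}H}$ is isomorphic
to $Z^*$ by $\varepsilon\ot1$, with inverse $z\mapsto\gamma^{-1}(z_1)\ot z_0$.
\end{proof}

For $R=H$, the category $\A$ is equivalent to that of $H$-modules, and the spectral sequence has the form
found by \c{S}tefan \cite{St}.

\section{Brackets for Hopf twists}\label{sec:brackets}

In this section $R$, $S$, and $H$ are subject to no finiteness condition. Let $V,V'\in\Y$, let $f,f'$ be colinear cochains,
and let $g,g'$ be linear cochains. Put
$$
 c=c_{V',V}:V'\ot V\to V\ot V',\qquad m=c_{V',V}\,c_{V,V'}\in\End_\Y(V\ot V').
$$

\begin{lemma}\label{lem:braid}
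We have $f\opcup f'=c(f'\smile f)$ and $g\opcup g'=(g'\smile g)c^{-1}$. Consequently
$$
 c(f'\opcup f)=m(f\smile f'),\qquad (g'\opcup g)c^{-1}=(g\smile g')m^{-1}.
$$
\end{lemma}

\begin{proof}
The cochain $f\opcup f'$ is the composite
$$
 R^{p'}R^p\xrightarrow{f'}RV'R^p\xrightarrow{c_{V',R^p}}RR^pV'\xrightarrow{f}RRVV'\xrightarrow{\mu}RVV'.
$$
As $f$ is colinear, naturality and (\ref{hexagon}) give
$(f\ot1)c_{V',R^p}=(1\ot c)(c_{V',R}\ot1)(1\ot f)$. This proves the first identity, since
$f'\smile f=(\mu\ot1\ot1)(1\ot c_{V',R}\ot1)(f'\ot f)$.

Similarly, $g\opcup g'$ is the composite
$$
 VV'S^{q'}S^q\xrightarrow{g'}VSS^q\xrightarrow{c_{S,V}^{-1}}SVS^q\xrightarrow{g}SS\xrightarrow{\mu}S .
$$
As $g'$ is linear, $c_{S,V}^{-1}(1\ot g')=(g'\ot1)(1\ot c_{S^{q'},V}^{-1})(c^{-1}\ot1)$. This proves the second identity,
since $g'\smile g=\mu(g'\ot g)(1\ot c^{-1}_{S^{q'},V}\ot1)$.
The other two follow by interchanging primed and unprimed cochains.
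\end{proof}

Define the \emph{braided brackets}, both with coefficient space $V\ot V'$, by
\begin{align*}
 [f,f']&=f\circ f'-(-1)^{(p-1)(p'-1)}c(f'\circ f),\\
 [g,g']&=g\circ g'-(-1)^{(q-1)(q'-1)}(g'\circ g)c^{-1}.
\end{align*}
Applying (\ref{homotopy}) to each term and using Lemma~\ref{lem:braid}, we find
\begin{equation}\label{defect}
\begin{aligned}
 \delta[f,f']&=[f,\delta f']+(-1)^{p'-1}[\delta f,f']+(-1)^{p'(p+1)}(m-1)(f\smile f'),\\
 \delta[g,g']&=[g,\delta g']+(-1)^{q'-1}[\delta g,g']+(-1)^{q'(q+1)}(g\smile g')(m^{-1}-1).
\end{aligned}
\end{equation}
So a braided bracket of cocycles need not be a cocycle. The two defects cancel in the following formula.

\begin{thm}\label{thm:manin}
Let $f,f',g,g'$ be normalized cocycles, and let $X=\pr fg$ and $X'=\pr{f'}{g'}$. The Gerstenhaber bracket of the
classes of $X$ and $X'$ in $\HH^*(R\#S)$ is represented by the cocycle
$$
 (-1)^{(n-1)q'}\pr{[f,f']}{(g\smile g')m^{-1}}+(-1)^{p(n'-1)}\pr{f\smile f'}{[g,g']} .
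$$
\end{thm}

\begin{proof}
Introduce the following cochains, all with coefficient space $V\ot V'$:
\begin{align*}
 a&=f\circ f', & a'&=c(f'\circ f), & P&=f\smile f', & P'&=f\opcup f',\\
 b&=g\circ g', & b'&=(g'\circ g)c^{-1}, & Q&=g\smile g', & Q'&=g\opcup g'.
\end{align*}
Apply (\ref{circle}) in both orders. For the order $X',X$, pass from $V'\ot V$ to $V\ot V'$ by the rule
$\pr\varphi\psi=\pr{c\varphi}{\psi c^{-1}}$ and use Lemma~\ref{lem:braid}. This shows that the bracket is represented by the cocycle
\begin{equation}\label{four}
\begin{aligned}
 &(-1)^{(p-1)q'}\pr a{Q'}+(-1)^{p(n'-1)}\pr Pb\\
 &\quad-(-1)^{(n-1)(n'-1)}\Big((-1)^{(p'-1)q}\pr{a'}{Qm^{-1}}+(-1)^{p'(n-1)}\pr{P'}{b'}\Big).
\end{aligned}
\end{equation}
By (\ref{homotopy}) and Lemma~\ref{lem:braid},
$$
 P'=(-1)^{pp'}P+(-1)^{p'}\delta a,\qquad Q'=(-1)^{qq'}\big(Qm^{-1}-(-1)^q\delta b'\big).
$$
Substitute these in (\ref{four}). Modulo $2$ we have
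\begin{align*}
 (n-1)(n'-1)+(p'-1)q&\equiv(n-1)q'+(p-1)(p'-1),\\
 (n-1)(n'-1)+p'(n-1)+pp'&\equiv p(n'-1)+(q-1)(q'-1).
\end{align*}
So the four terms not involving $\delta$ add up to the expression in the theorem. The other two terms add up to
$$
 -(-1)^{(n-1)(q'-1)+p'}\Big(\pr{\delta a}{b'}+(-1)^{p+p'-1}\pr a{\delta b'}\Big),
$$
which is the coboundary $\pm\, d\pr a{b'}$.
\end{proof}

Only the part of $V\ot V'$ fixed by $m$ contributes, provided that it splits off.

\begin{cor}\label{cor:split}
In Theorem~\ref{thm:manin}, assume that $V\ot V'=U\oplus\Img(m-1)$, where $U=\Ker(m-1)$. Let $\iota$ and $\pi$ be the
inclusion of $U$ and the projection onto $U$. Then $\pi[f,f']$ and $[g,g']\iota$ are cocycles, whose classes depend only
on those of $f,f',g,g'$. In $\HH^*(R\#S)$ we have
\begin{align*}
 X\smile X'={}&(-1)^{qp'}\pr{\pi(f\smile f')}{(g\smile g')\iota},\\
 [X,X']={}&(-1)^{(n-1)q'}\pr{\pi[f,f']}{(g\smile g')\iota}\\
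 &+(-1)^{p(n'-1)}\pr{\pi(f\smile f')}{[g,g']\iota}.
\end{align*}
In particular, if $m-1$ is invertible, then the product and the bracket both vanish.
\end{cor}

\begin{proof}
The first assertion follows from (\ref{defect}), since $\pi(m-1)=0$ and $(m^{-1}-1)\iota=0$. The map $m-1$ is bijective on its
image. Let $\nu$ be its inverse there and zero on $U$, and put $\rho=(m-1)\nu$, so that $1=\iota\pi+\rho$. Insert this decomposition
of the identity in (\ref{cup}) and in Theorem~\ref{thm:manin}. The terms with $\iota\pi$ are those stated. By (\ref{defect}) and the
identity $(m^{-1}-1)\nu=-m^{-1}\rho$, we have $\pr{\rho P}Q=\pm\, d\pr{\nu[f,f']}Q$ and
\begin{multline*}
 (-1)^{(n-1)q'}\pr{\rho[f,f']}{Qm^{-1}}+(-1)^{p(n'-1)}\pr{\rho P}{[g,g']}\\
 =(-1)^{pq'+p+p'}\,d\pr{\nu[f,f']}{[g,g']}.
\end{multline*}
So the terms with $\rho$ are coboundaries.
\end{proof}

\begin{ex}
Let $R$ and $S$ be graded by abelian groups $A$ and $B$, and let $t:A\times B\to k^\times$ be a bicharacter. Take $H=kA$, with
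$s\cdot a=t(a,|s|)s$. Then $R\#S$ is the algebra $R\ot^tS$ of \cite{BO}. Let $k_{a,b}\in\Y$ be one dimensional of degree $a$,
with $a'\in A$ acting by $t(a',b)^{-1}$.

The complex $C_H^*(R;k_{a,b})$ consists of the cochains that lower degree by $a$, with coefficients in $R$ twisted on the right
by $r\mapsto t(|r|,b)^{-1}r$. The cochains that lower degree by $b$ form a subcomplex of $C_H^*(k_{a,b};S)$, with coefficients in $S$
twisted on the left by $s\mapsto t(a,|s|)^{-1}s$. If $R$ or $S$ is finite dimensional, the pairing is an isomorphism from the tensor product
of these two complexes onto the part of $\Tot K$ that lowers degree by $(a,b)$. This gives the decomposition of graded Hochschild cohomology in
\cite{BW} under that hypothesis, up to conventions.

On $k_{a,b}\ot k_{a',b'}$, the map $m$ is the scalar $t(a,b')^{-1}t(a',b)^{-1}$. By Corollary~\ref{cor:split}, the products
and brackets between the two components vanish unless this scalar is $1$ (for products, see \cite{BW}). When it is $1$, they are given by Manin's formula with braided brackets.
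If $a,a',b,b'$ lie in the kernels of $t$, all crossings of the coefficient spaces are the usual flips, and we recover \cite[Theorem~6.3]{GNW}.
\end{ex}

\section{The K\"unneth isomorphism}\label{sec:iso}

We now take $H$ to be finite dimensional, so that $\Y$ is the module category of a Drinfeld double. Let $V$ run through
representatives of the simple objects of $\Y$. The pairing induces the \emph{K\"unneth map}
$$
 \kappa:\ \bigoplus_V\HH^*_H(R;V)\ot_{\End V}\HH^*_H(V;S)\longrightarrow\HH^*(R\#S),
$$
where $\ot_{\End V}$ means that we impose $uf\ot g=f\ot gu$ for $u\in\End_\Y(V)$.

Suppose that $H$ is semisimple and cosemisimple. We use three known facts. The Drinfeld double is then semisimple \cite[\S10.3]{Mo}.
The dimension of $H$ is nonzero in $k$ \cite{EG1}. The order of the square of the braiding of $\Y$ divides $(\dim H)^3$ \cite{EG2}.
By the last two facts, $V\ot V'=\Ker(m-1)\oplus\Img(m-1)$ for all $V,V'\in\Y$.

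For simple $V$ and $V'$, decompose $\Ker(m-1)$ into simple objects $V_l$. Let $\iota_l:V_l\to V\ot V'$ be the inclusions, and let
$\pi_l:V\ot V'\to V_l$ be the projections that vanish on $\Img(m-1)$. For classes $f,f',g,g'$ of degrees $p,p',q,q'$, define operations on the domain of $\kappa$ by
\begin{equation}\label{final}
\begin{aligned}
 (f\ot g)\smile(f'\ot g')={}&(-1)^{qp'}\sum_l\pi_l(f\smile f')\ot(g\smile g')\iota_l,\\
 [f\ot g,f'\ot g']={}&(-1)^{(p+q-1)q'}\sum_l\pi_l[f,f']\ot(g\smile g')\iota_l\\
 &+(-1)^{p(p'+q'-1)}\sum_l\pi_l(f\smile f')\ot[g,g']\iota_l .
\end{aligned}
\end{equation}

\begin{thm}\label{thm:main}
Let $H$ be a finite dimensional Hopf algebra.
\begin{itemize}
\item[(a)] Assume that $H$ is semisimple and cosemisimple. Let $R$ be a comodule algebra and $S$ a module algebra, such that one of
them is finite dimensional or both are of type $\FP$. Then $\kappa$ is an isomorphism of Gerstenhaber algebras, where the operations on
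its domain are given by {\rm(\ref{final})}.
\item[(b)] Assume that $H$ is not semisimple or not cosemisimple. Then there are finite dimensional $R$ and $S$ for which $\kappa$ is not
injective, even on the summand $V=k$.
\end{itemize}
\end{thm}

\begin{remarks}
(i) In (a), $\HH^*_H(R;V)$ is the equivariant Hochschild cohomology $\Ext^*_\A(R,R\ot V)$. By (\ref{represent}) and
Theorem~\ref{thm:hopf}, $\HH^*_H(V;S)$ is the multiplicity space of $V$ in $\HH^*(S,H\#S)$.

(ii) Some finiteness is necessary, both here and in Theorems~\ref{thm:general} and~\ref{thm:hopf}. Let $H=k$, and let $R$ and $S$ be free on
countably many generators $x_i$ and $y_i$. Every finite sum of pairings in $K^{0,1}$ maps $S$ into $R_0\ot S$ for some finite dimensional $R_0$, and so does every
inner derivation of $R\ot S$. Hence the class of the derivation with $x_i\mapsto0$ and $y_i\mapsto x_i$ is not represented by pairings.

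(iii) Theorem~\ref{thm:manin} uses the braiding of $\Y$, and we have no analogue of it for twisting maps that are not Hopf twists. For those,
our description of the bracket is the one in Theorem~\ref{thm:general}.
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Theorem~\ref{thm:hopf}(a) applies, so we may work in $\Tot K_H$. As $\Y$ is semisimple, the complex $Z^*$ is the direct sum of
its cohomology $\mathcal H^*$ and a contractible complex. The functor $C^p_H(R;-)$ is additive, and so
$$
 \HH^n(R\#S)\cong\bigoplus_{p+q=n}\HH_H^p(R;\mathcal H^q).
$$
Fix $q$, and write $\mathcal H^q=\bigoplus_jV_j$, where each $V_j$ is one of our simple objects. Under (\ref{represent}), the inclusions
$V_j\to Z^q$ correspond to cocycles $g_j$. The classes of the $g_j$ with $V_j=V$ form a basis of
$\HH_H^q(V;S)=\Hom_\Y(V,\mathcal H^q)$ over the division algebra $\End_\Y(V)$. Hence, in bidegree $(p,q)$, the map $\kappa$ is the natural map
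\begin{equation}\label{sums}
 \bigoplus_j\HH_H^p(R;V_j)\longrightarrow\HH_H^p\Big(R;\bigoplus_jV_j\Big).
\end{equation}

If $S$ is finite dimensional, the sum is finite and (\ref{sums}) is bijective. In the remaining cases $R$ is of type $\FP$.
For a module $M$, the map $1\ot1\ot\varepsilon:R\ot I(M)\to R\ot M$ is a map of $R$-bimodules. So (\ref{adjoint}) gives a natural isomorphism
\begin{equation}\label{ordinary}
 \HH_H^*(R;I(M))\cong\HH^*(R,R\ot M).
\end{equation}
The right side commutes with direct sums in $M$, because $R$ is of type $\FP$, and the functor $I$ commutes with direct sums too. The coaction embeds
$V_j$ in $I(V_j)$ as an object of $\Y$, and this embedding splits. Thus (\ref{sums}) is a retract of the corresponding map for the objects $I(V_j)$,
which is bijective. Therefore $\kappa$ is bijective.

Since $\iota\pi=\sum_l\iota_l\pi_l$, Corollary~\ref{cor:split} shows that $\kappa$ carries the operations (\ref{final}) to the cup product and
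the Gerstenhaber bracket.

(b) Suppose first that $H$ is not semisimple. By Maschke's theorem for Hopf algebras \cite[\S2.2]{Mo}, there is a surjection
$\lambda:M\to k$ of finite dimensional modules that does not split, namely the counit of $H$. Let
$$
 B=k1\oplus M\oplus ky\oplus kz,
$$
where $1,y,z$ are invariant. Put $xy=\lambda(x)z$ for $x\in M$, and let all other products among $M$, $y$, and $z$ be zero.
All triple products of such elements vanish, so $B$ is associative, and it is a module algebra.

Let $D:B\to B$ send $y$ to $z$ and kill $1$, $M$, and $z$. Then $D$ is $H$-linear, and it is the commutator with any $x\in M$ such that $\lambda(x)=1$.
Conversely, if $D$ is the commutator with $b\in B$, then evaluating at $y$ shows that the component $x$ of $b$ in $M$ has $\lambda(x)=1$.
If $b$ were invariant, then $x$ would be invariant and would split $\lambda$. So $D$ defines a nonzero class in $\HH^1_H(k;B)$ that vanishes in $\HH^1(B)$.
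For $R=k$ and $S=B$, the restriction of $\kappa$ to the summand $V=k$ is the natural map $\HH_H^*(k;B)\to\HH^*(B)$. It is therefore not injective.

If $H$ is not cosemisimple, take for $\lambda$ the counit of $H^*$, which is a nonsplit surjection of $H$-comodules. The same construction gives a
comodule algebra $B$, and a nonzero class in $\HH^1_H(B;k)$ that vanishes in $\HH^1(B)$. Now take $R=B$ and $S=k$.
\end{proof}

\begin{ex}
Let $G$ be a finite group whose order is invertible in $k$, and let $a_1,\dots,a_N$ generate $G$, with $N\ge2$. Let $G$ act on an algebra $S$ of type $\FP$.
Adjoin to $S$ noncommuting variables $x_1,\dots,x_N$ with $sx_i=x_i(s\cdot a_i)$. The resulting algebra is $R\#S$, where $H=kG$ and
$R=k\langle x_1,\dots,x_N\rangle$ is graded by $|x_i|=a_i$. If $G$ acts faithfully and is not abelian, this twisting does not come from a bicharacter.

Let $V$ be simple. By (\ref{ordinary}), $\HH_H^p(R;V)$ is a summand of $\HH^p(R,R\ot V)$, so it vanishes for $p\ge2$. For $p=0,1$, it is the kernel
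and the cokernel, respectively, of
$$
 (R\ot V)_1\to\bigoplus_{i=1}^N(R\ot V)_{a_i},\qquad r\ot v\mapsto\big(x_ir\ot v-rx_i\ot v\cdot a_i\big)_i ,
$$
where the subscripts denote degrees in $G$. The set $\Sigma$ of monomials occurring in an element of the kernel satisfies $x_i\Sigma=\Sigma x_i$ for all $i$,
which forces $\Sigma\subseteq\{1\}$. So the kernel is $k$ for $V=k$, and it is zero otherwise. Theorem~\ref{thm:main} now gives
$$
 \HH^n(R\#S)\cong\HH^n(S)^G\oplus\bigoplus_V\HH^1_H(R;V)\ot_{\End V}\HH^{n-1}_H(V;S).
$$
The first summand is a Gerstenhaber subalgebra. The second is an ideal whose square is zero, and on it
$$
 [f\ot g,f'\ot g']=(-1)^{qq'}\sum_l\pi_l[f,f']\ot(g\smile g')\iota_l ,
$$
where $[f,f']=(f\ot1)f'-(1\ot c)(f'\ot1)f$ is the braided commutator of the derivations $f$ and $f'$.
\end{ex}

\end{document}
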